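\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[The Apisa--Klopsch theorem without the classification]
{The Apisa--Klopsch theorem without the classification of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Apisa and Klopsch proved that a finite group whose minimal generating
sets all have the same size is solvable, and they determined all such
groups. Their proof depends on the classification of finite simple
groups. We give a short direct proof that does not. The odd order
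theorem is used once, to show that the group is not perfect. The rest
is Sylow theory, counting and linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

All groups are finite. A \emph{basis} of a group is a generating set
that is minimal under inclusion. A \emph{$\B$-group} is a group all of
whose bases have the same size. By the Burnside basis theorem, every
$p$-group is a $\B$-group. We give a new proof of the following result.

\begin{mainthm}[Apisa and Klopsch \cite{AK}]
A finite group $G$ is a $\B$-group if and only if one of the following
holds.
\begin{enumerate}
\item $G$ is a $p$-group for some prime $p$.
\item $G=P\rtimes Q$, where $P\neq1$ is a $p$-group, $Q$ is a cyclic
$q$-group for a prime $q\ne p$, and $P/\Phi(P)$ is a direct sum of
copies of one non-trivial simple $\F_pQ$-module.
\end{enumerate}
In case \textup{(2)} we have $\Phi(G)=\Phi(P)\times C_Q(P)$.

In particular, every $\B$-group is solvable. The $\B$-groups with
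$\Phi(G)=1$ are the elementary abelian groups and the groups in
\textup{(2)} with $P$ elementary abelian and $Q$ faithful on $P$.
\end{mainthm}

This includes Theorems 1.2 and 1.3 of the 2012 preprint of \cite{AK}.
It also includes Theorem 1.5 of that preprint, with a necessary
correction explained in the final remark below.

\subsection*{Previous work}
McDougall-Bagnall and Quick \cite{MBQ} began the systematic study of
$\B$-groups. They constructed the Frattini-free examples and asked
whether all $\B$-groups are solvable. The proof in \cite{AK} rests on
two theorems about the least number $d(G)$ of generators of a group $G$
with a minimal normal subgroup $N$:
\begin{itemize}
\item $d(G)\le\max\{2,d(G/N)+1\}$ (Lucchini \cite{L});
\item $d(G)=\max\{2,d(G/N)\}$ if $G$ is not cyclic and $N$ is its only
minimal normal subgroup (Lucchini and Menegazzo \cite{LM}).
\end{itemize}
Both depend on the classification of finite simple groups, and both
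include the $2$-generation of simple groups as a special case. Apisa
and Klopsch use them to prove solvability, then analyse the socle of
$G/\Phi(G)$, and finally lift the answer to $G$ by results of
\cite{MBQ}.

Lucchini and Spiga later treated bases of elements of prime-power order
\cite{LS1} and groups with bases of exactly two sizes \cite{LS2}. Their
arguments also use the classification. Glasby \cite{Gl} gave an
elementary proof for the subclass of groups in which $d(G)$ is the
length of a longest subgroup chain. He avoided quoting \cite{AK} in
order to be independent of the classification. I know of no earlier
proof of the Theorem, or of its solvability assertion, that avoids the
classification.

\subsection*{What is new}
The proof below uses neither the classification nor any result of
\cite{AK,L,LM,MBQ}. Its core is Proposition~\ref{core}, which passes
directly from one normal subgroup of prime index to the decomposition
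$G=P\rtimes Q$. There is no minimal counterexample, no analysis of the
socle, and no lifting of the decomposition from $G/\Phi(G)$.
Solvability is a consequence of the decomposition and needs no separate
proof.

One deep result remains, the odd order theorem of Feit and Thompson
\cite{FT}: \emph{a non-abelian finite simple group has even order}.
The earlier proof also depends on it, through the classification. We
use it only in Lemma~\ref{perfect}, so for groups with $G'\ne G$ the
proof is entirely elementary.

\subsection*{Notation}
We write $a^b=b^{-1}ab$. For $X\subseteq G$, let $\cl(X)$ be the
intersection of the maximal subgroups of $G$ that contain $X$, with
$\cl(X)=G$ if there are none. Thus $X$ generates $G$ if and only if
$\cl(X)=G$. The operator $\cl$ commutes with conjugation, and
$Y\subseteq\cl(X)$ implies $\cl(Y)\le\cl(X)$. Every generating set
contains a basis, so in a $\B$-group:
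\begin{equation}\label{B}
\text{if $Z$ is a basis and $Z\subseteq\cl(X)$, then $|Z|\le|X|$.}
\tag{B}
\end{equation}

\section{A normal subgroup of prime index}

\begin{lemma}\label{perfect}
A non-trivial $\B$-group $G$ has a normal subgroup of prime index.
\end{lemma}

\begin{proof}
Let $K$ be a maximal normal subgroup, and suppose that $G/K$ is
non-abelian. By the odd order theorem $G/K$ contains involutions, and
being simple it is generated by them.

Let $H\le G$ be minimal with $HK=G$. Then any subset of $H$ whose image
generates $G/K$ generates $H$. Choose $t_1,\dots,t_n\in H$ whose images
are distinct involutions forming a basis of $G/K$. Choose $Z\subseteq K$
minimal with $\gen{H,Z}=G$. Then $\{t_1,\dots,t_n\}\cup Z$ is a basis
of~$G$.

Modulo $K$, the element $t_1$ inverts each of $t_1t_2,\dots,t_1t_n$.
The images of these $n-1$ elements therefore generate a subgroup of
index at most $2$ in $G/K$, which must be $G/K$ itself. So these
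elements generate $H$, and together with $Z$ they generate $G$. This
contradicts~\eqref{B}.
\end{proof}

\section{The main argument}

\begin{prop}\label{core}
Let $G$ be a $\B$-group, not of prime-power order, with a normal
subgroup $N$ of prime index $q$. Then $G=P\rtimes Q$, where $P$ is a
$p$-group for a prime $p\ne q$ and $Q$ is a cyclic $q$-group.
\end{prop}

\begin{proof}
Fix a coset $\Gamma\ne N$ of $N$. It is closed under conjugation and
under taking $q$-parts of elements. If a subgroup $U$ contains an
element $h\in\Gamma$, then
\[
U=\gen h(U\cap N)\qquad\text{and}\qquad |U\cap\Gamma|=|U|/q .
\]
Fix a Sylow $q$-subgroup $S$ of $G$ and an element $g\in S\cap\Gamma$,
and put
\[
E=\cl(S),\qquad \Delta=E\cap\Gamma .
\]
Since $S\ne G$, we have $E\neq G$.

\step1{If $a,b\in\Gamma$ and $b\in\cl(a)$, then $\cl(b)=\cl(a)$.}

Otherwise some maximal subgroup $M$ contains $b$ but not $a$. Put
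$c=b^{-1}a\in N\setminus M$. The set $\{b,c\}\cup(M\cap N)$ generates
$G$. Its only element outside $N$ is $b$, and its only element outside
$M$ is $c$. So it contains a basis $\{b,c\}\cup Y$ with
$Y\subseteq M\cap N$. This basis lies in $\cl(\{a\}\cup Y)$, contrary
to~\eqref{B}.

\step2{\textup{(a)} If $h\in\Delta$, $x\in G$ and $h^x\in\Delta$, then
$x\in E$.\\
\textup{(b)} If a subgroup $U$ meets $\Delta$, then every element of
$U\cap\Gamma$ is conjugate in $U$ to an element of $\Delta$.}

Let $h\in\Gamma$. Its $q$-part $h_q$ lies in some conjugate $S^x$, and
Step~1 gives $h\in\cl(h_q)\le E^x$. So $\Gamma$ is covered by the sets
$\Delta^x$, one for each right coset $Ex$. Their sizes add up to
$|G:E|\,|E|/q=|\Gamma|$, so they are pairwise disjoint. This
proves~(a).

In particular the sets $(U\cap\Delta)^u$, one for each right coset
$(U\cap E)u$ in $U$, are pairwise disjoint. If $U$ meets $\Delta$, each
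has size $|U\cap E|/q$, so together they fill $U\cap\Gamma$. This
proves~(b).

\step3{We have $\cl(h)=E$ for every $h\in\Delta$.}

By Step~1 it suffices to prove $\cl(g)=E$, that is, $S\le\cl(g)$.
Suppose that $D=S\cap\cl(g)$ is a proper subgroup of $S$, and choose
$x\in N_S(D)\setminus D$. After multiplying $x$ by a power of $g\in D$,
we may assume $x\in N$. Then
\[
x\in E\cap N,\qquad xgx^{-1}\in\cl(g),\qquad x\notin\cl(g).
\]
Choose a maximal subgroup $M$ containing $g$ but not $x$, and put
\[
Y=\{y\in M\cap N : y\in\gen{g,g^y}\}.
\]

We claim that $Y$ meets every right coset $C$ of $M\cap E$ in $M$.
Choose $y\in C$ with $|\gen{g,y}|$ as small as possible. After
multiplying $y$ on the left by a power of $g$, we may assume $y\in N$.
By Step~2(b) there is $u\in\gen{g,g^y}$ with $g^{yu^{-1}}\in\Delta$.
By Step~2(a) we have $yu^{-1}\in M\cap E$, so $u\in C$. Now
\[
\gen{g,u}\le\gen{g,g^y}\le\gen{g,y},
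\]
and the choice of $y$ forces equality. Thus $y\in Y$, as claimed.

It follows that $M=\gen{M\cap E,\,Y}$, so $G$ is generated by
\[
\{g,x\}\cup(M\cap E\cap N)\cup Y .
\]
Let $Z$ be a basis contained in this set. It contains $g$, the only
element outside $N$, and $x$, the only element outside $M$. Since
$E\ne G$, it also contains some $y\in Y\setminus E$. Form $Z'$ from $Z$
by replacing the two elements $x,y$ by their product $xy$. As
$g\in Z'$, the subgroup $\cl(Z')$ contains $xgx^{-1}$, and hence
contains
\[
(xgx^{-1})^{xy}=g^y .
\]
It therefore contains $y\in\gen{g,g^y}$, and then also $x$. So
$Z\subseteq\cl(Z')$, contrary to~\eqref{B}.

\step4{For each prime $p\ne q$ there is a Sylow $p$-subgroup $P$ of
$G$, normalized by an element of $\Delta$, such that $P\cap L$ is a
Sylow $p$-subgroup of $L$ whenever $E\le L\le G$.}

Call a $p$-subgroup \emph{stable} if its normalizer meets $\Delta$.

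(i) \emph{A subgroup $U$ that meets $\Delta$ has a stable Sylow
$p$-subgroup.} A Sylow $p$-subgroup $R$ of $U$ lies in $U\cap N$. By
the Frattini argument it is normalized by some $h\in U\cap\Gamma$. By
Step~2(b), $h^u\in\Delta$ for some $u\in U$, and then $R^u$ is stable.

(ii) \emph{A maximal stable $p$-subgroup $R$ is a Sylow subgroup of
$G$.} By~(i), $N_G(R)$ has a stable Sylow $p$-subgroup. This contains
$R$, so equals $R$. A $p$-subgroup that is Sylow in its normalizer is
Sylow in~$G$.

(iii) \emph{Any two stable Sylow $p$-subgroups $R$ and $R^x$ of $G$
are conjugate under $E$.} Let $h\in\Delta$ normalize $R^x$. The group
$N_G(R)$ meets $\Delta$ and contains $h^{x^{-1}}$. By Step~2(b),
$h^{x^{-1}u}\in\Delta$ for some $u\in N_G(R)$. Then $x^{-1}u$ lies in
$E$ by Step~2(a), and it conjugates $R^x$ to $R$.

Now fix a stable Sylow $p$-subgroup $P$ of $G$, and let $L\ge E$.
By~(i), $L$ has a stable Sylow $p$-subgroup $R$. By (ii) and~(iii),
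$R^e\le P$ for some $e\in E$. Since $e\in L$, we get $P\cap L=R^e$, as
required.

\step5{Conclusion.}

Let $P_1,\dots,P_k$ be Sylow subgroups as in Step~4, one for each prime
divisor of $|G|$ other than $q$. If $E\le L\le G$, then $q$ does not
divide $|G:L|$, so
\begin{equation}\label{index}
|G:L|=\prod_{i=1}^k|P_i:P_i\cap L| .
\end{equation}
We have $G=\gen{S,P_1,\dots,P_k}$, with $S\le\cl(g)$ and all
$P_i\le N$. Hence $G$ has a basis of the form
\[
\{g\}\cup X_1\cup\dots\cup X_k,\qquad X_i\subseteq P_i\setminus\{1\}.
\]
Put $n=\max_i|X_i|$. Define two random subgroups, all choices being
uniform and independent:
\begin{itemize}
\item $A$ is generated by $E$ and $n$ random elements of $G$;
\item $A'$ is generated by $E$ and $n$ random elements of each $P_i$.
\end{itemize}
For every subgroup $L\ge E$, equation \eqref{index} gives
\[
\Pr(A\le L)=|G:L|^{-n}=\prod_{i=1}^k|P_i:P_i\cap L|^{-n}=\Pr(A'\le L).
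\]
By induction on $|L|$ it follows that $\Pr(A=L)=\Pr(A'=L)$ for all
$L\ge E$. The elements chosen for $A'$ may include all the sets $X_i$,
so $\Pr(A'=G)>0$. Hence $\Pr(A=G)>0$, and there are $a_1,\dots,a_n\in G$
with $G=\gen{E,a_1,\dots,a_n}$.

Since $E=\cl(g)$, we get $G=\cl(\{g,a_1,\dots,a_n\})$. Now \eqref{B}
yields
\[
\sum_i|X_i|\le n=\max_i|X_i| .
\]
So at most one $X_i$ is non-empty, and $G=\gen{g,P}$ for some
$P\in\{P_1,\dots,P_k\}$. Let $h\in\Delta$ normalize $P$. Replacing $h$
by its $q$-part, we may assume that $h$ is a $q$-element. By Step~3,
$g\in\cl(h)$. Therefore $G=\gen{h,P}=P\rtimes\gen h$.
\end{proof}

\section{Proof of the Theorem}

Groups of prime-power order are $\B$-groups by the Burnside basis
theorem. By Lemma~\ref{perfect} and Proposition~\ref{core}, every other
$\B$-group has the form $G=P\rtimes Q$, with $P\ne1$ a $p$-group,
$Q=\gen h\ne1$ a $q$-group and $p\ne q$. It remains to decide which of
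these groups are $\B$-groups, and to compute $\Phi(G)$.

Put $V=P/\Phi(P)$. By Maschke's theorem,
$V=V_1\oplus\dots\oplus V_n$ with each $V_i$ a simple $\F_pQ$-module.
Since $P$ is normal in $G$, we have $\Phi(P)\le\Phi(G)$. So $G$ is a
$\B$-group if and only if $\bar G=V\rtimes Q$ is one.

\subsection*{Necessity}
Suppose that $\bar G$ is a $\B$-group. Choose a non-identity element
$v_i$ in each $V_i$. Then $\{h,v_1,\dots,v_n\}$ is a basis of $\bar G$.
If some $V_i$ were a trivial module, then $h$ and $v_i$ would be
commuting elements of coprime orders, and could be replaced by $hv_i$.
If $V_i\not\cong V_j$, then $v_iv_j$ would generate the module
$V_i\oplus V_j$, and could replace $v_i$ and $v_j$. Both cases
contradict~\eqref{B}. So the $V_i$ are non-trivial and pairwise
isomorphic.

\subsection*{Sufficiency}
Suppose that the $V_i$ are non-trivial and pairwise isomorphic. The
image $F$ of $\F_pQ$ in $\operatorname{End}(V)$ is a commutative ring
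with a faithful simple module. So $F$ is a field and $V\cong F^n$.

Let $X$ be a basis of $\bar G$. As $\bar G/V$ is a cyclic $q$-group, it
is generated by the image of some $z\in X$. The $z$-invariant subgroups
of $V$ are then the $F$-subspaces. Also $z$ acts on $V$ as a scalar
other than $1$, so $\gen z\cap V=1$. Write each $x\in X\setminus\{z\}$
as $w_xz^{i_x}$ with $w_x\in V$. For $Y\subseteq X\setminus\{z\}$ we
have $\gen{z,Y}=W\rtimes\gen z$, where $W$ is the $F$-span of the $w_y$
with $y\in Y$. Hence the $w_x$ form a minimal spanning family of $V$
over $F$, and $|X|=n+1$. So $\bar G$ is a $\B$-group.

\subsection*{The Frattini subgroup}
In case (2), $C=C_Q(P)$ is central in $G$ and is a proper subgroup of
the cyclic $q$-group $Q$. If a maximal subgroup $M$ did not contain
$C$, then $G=MC$ and $Q=(M\cap Q)C$. This would force $Q\le M$, a
contradiction. Hence $\Phi(P)\times C\le\Phi(G)$.

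Conversely, let $W/\Phi(P)$ run over the maximal submodules of $V$.
The subgroups $WQ$ are maximal in $G$, and their intersection is
$\Phi(P)Q$. So $\Phi(G)=\Phi(P)Q_0$ for some $Q_0\le Q$, and
$[P,Q_0]\le P\cap\Phi(G)=\Phi(P)$. By Burnside's theorem, an
automorphism of $P$ of order prime to $p$ that is trivial on
$P/\Phi(P)$ is trivial. Thus $Q_0\le C$, and the Theorem is
proved.\qed

\begin{rem}
In case (2), the non-trivial elements of $Q/C_Q(P)$ act on $P/\Phi(P)$
as scalars other than $1$, and hence fixed-point-freely. Theorem~1.5 of
the 2012 preprint of \cite{AK} states this weaker condition in place of
the module condition in~(2). It is necessary but not sufficient. If $h$
has order $3$ and acts on $\F_7^2$ as $\operatorname{diag}(2,4)$, then
the action is fixed-point-free, yet both $\{h,e_1,e_2\}$ and
$\{h,e_1+e_2\}$ are bases of $\F_7^2\rtimes\gen h$. The statement proved
here agrees with the published theorem as quoted in \cite{LS2}.
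\end{rem}

\subsection*{Sources of the ideas}
Lemma~\ref{perfect} combines a variant of the argument for quotients in
\cite{AK} with the familiar generators of the rotation subgroup of a
reflection group. The device of forcing elements into a basis by means
of proper subgroups appears in \cite{AK}. The relation
$\cl(a)=\cl(b)$ is studied in \cite{CLR}. Step~2 is the standard count
for Frobenius--Wielandt triples (see \cite{Le}), though the
Frobenius--Wielandt theorem is not needed. Step~4 imitates the Sylow
theory of coprime actions \cite[Chapter~3]{I}. Step~5 uses Hall's
inversion over the subgroup lattice \cite{H}, in the manner of
Gasch\"utz's lemma \cite{Ga}. The module arguments of the last section
are essentially those of \cite{AK,MBQ}.

\end{document}
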